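\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem*{thmIV}{Theorem IV}
\newtheorem*{thmV}{Theorem V}
\newtheorem*{thmVI}{Theorem VI}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{setting}{Setting}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem*{settingplus}{Setting~\ref{set_family}$^+$}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IF}{\mathbb F}
\newcommand{\IN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
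\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[$K$-theory of infinite products]{The algebraic $K$-theory and group completion \\ of infinite products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that connective algebraic $K$-theory commutes with infinite products for all Waldhausen categories, and that group completion does so for all $E_2$-spaces. The proof extends to every homological degree the displacement argument which bounds commutator lengths in diffeomorphism groups. As applications, we realize homology classes by finite coverings of a single closed manifold and by surface bundles over a single closed manifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

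Algebraic $K$-theory preserves finite products for formal reasons. Infinite products arise in controlled topology, where the $K$-theory of a discrete union of pieces has to be identified with the product of the $K$-theories of the pieces. This identification is one of the inputs to the descent approach to the Novikov conjecture \cite{CP}, and it is not formal. The $K$-groups are homotopy groups of simplicial sets which do not satisfy the Kan condition. An element of a $K$-group, or a relation between elements, is therefore a diagram of some finite shape, and a family of such diagrams gives a diagram in the product category only when the shapes are bounded.

The following cases were settled by Carlsson and by Kasprowski and Winges.

\begin{thmA}
The canonical map $K(\prod_i \cC_i) \to \prod_i K(\cC_i)$ is an equivalence when the $\cC_i$ are
\begin{enumerate}
\item Waldhausen categories with cylinder functors, subject to the usual supplementary axioms {\rm \cite{Ca}},
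\item exact categories {\rm \cite{KW1}},
\item stable $\infty$-categories {\rm \cite{KW2}}.
\end{enumerate}
\end{thmA}

Efimov \cite{Ef} has since treated the continuous $K$-theory of dualizable stable categories. All these results depend on mapping cylinders or on a calculus of chain complexes. They leave open whether the same holds for arbitrary Waldhausen categories, and for Segal's $K$-theory of symmetric monoidal categories, that is, for group completion. Even the category of finite pointed sets is not covered by Theorem A. To our knowledge these two questions have not been answered before.

A related question is whether all homology classes of a given degree can be obtained from one manifold. Up to multiples this was answered by Gaifullin.

\begin{thmB}[\cite{Ga}]
For each $k$ there is a closed oriented $k$-manifold $B$ such that every class in $H_k(X;\IZ)$, for every path-connected space $X$, has a nonzero multiple which is the image of the fundamental class of a finite covering of $B$.
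\end{thmB}

Our method comes from the study of diffeomorphism groups. Fukui, Rybicki and Yagasaki \cite{FRY} proved uniform perfectness for many open manifolds by cutting a diffeomorphism into two factors, each supported in a discrete union of compact pieces. Such a factor lies in an infinite product of groups. The perfectness of the individual groups passes to the product because there is a bound on commutator length which does not depend on the piece. That bound rests on a displacement identity \cite[Lemma 2.1]{FRY}, which goes back to Burago, Ivanov and Polterovich \cite{BIP} and Tsuboi \cite{Ts}, and for linear groups to Dennis and Vaserstein \cite{DV}. In this identity the stages of a long product are placed side by side, so that all the steps can be taken at once.

This is an argument about $H_1$. We extend it to all degrees, and thereby answer both questions on $K$-theory. Call a simplicial set \emph{unital} if it has a multiplication with a strict two-sided unit. Associativity is not required.

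\begin{thmI}[Theorem~\ref{thm_homotopy}]
Suppose $Y_i$ $(i \in I)$ are unital simplicial sets, each with a single vertex. Then $|\prod_i Y_i| \to \prod_i |Y_i|$ is a weak homotopy equivalence.
\end{thmI}

For simplicial groups this follows from Moore's theorem that they are Kan complexes. Simplicial monoids need not be Kan complexes.

\begin{thmII}[Theorem~\ref{thm_Wald}, Corollary~\ref{cor_Wald}]
For every family of Waldhausen categories, or of Waldhausen $\infty$-categories, the map
\[ K\Big(\prod_i \cC_i\Big) \longrightarrow \prod_i K(\cC_i) \]
of connective $K$-theory spectra is an equivalence.
\end{thmII}

No cylinder functor, saturation axiom or extension axiom is assumed. In particular, the three cases of Theorem A receive a common proof.

\begin{thmIII}[Theorem~\ref{thm_gp}]
For every family of $E_2$-spaces $M_i$, the map $(\prod_i M_i)^{\gp} \to \prod_i M_i^{\gp}$ is an equivalence. Segal's $K$-theory preserves all products of symmetric monoidal categories.
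\end{thmIII}

The first assertion is false for $E_1$-spaces (Example~\ref{exp_sharp}). Theorem I also has a quantitative form.

\begin{thmIV}[Theorem~\ref{thm_bounded}]
For each $k \geq 0$ there is a finite simplicial sphere $\Sigma^{k+1}$ such that every element of $K_k(\cC)$, for every Waldhausen category $\cC$, is represented by a simplicial map from $\Sigma^{k+1}$ to the diagonal of the nerve of $wS_\bullet \cC$.
\end{thmIV}

For exact categories, generators of bounded shape were obtained in \cite{KW1} by shortening binary complexes.

We give two geometric applications of Theorem III. In Theorem B the multiple may depend on the class, and nothing is asserted modulo $2$. The first application improves on both points. Coverings are not required to be connected.

\begin{thmV}[Theorem~\ref{thm_cover}]
For each $k \geq 2$ there are closed connected $k$-manifolds $B$ and $B'$, with $B$ oriented, and an integer $c_k \geq 1$ such that the following holds for every space $X$.
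\begin{enumerate}
\item For each $\alpha \in H_k(X;\IZ)$, the class $c_k\alpha$ is the image of the fundamental class of a finite covering of $B$.
\item Each $\alpha \in H_k(X;\IF_2)$ is the image of the fundamental class of a finite covering of $B'$.
\end{enumerate}
\end{thmV}

Let $\Gamma_\infty$ denote the stable mapping class group of oriented surfaces.

\begin{thmVI}[Theorem~\ref{thm_surface}]
For each $k \geq 1$ there is a closed connected oriented $k$-manifold $B$ such that every class in $H_k(\Gamma_\infty;\IZ)$ which is represented by a closed oriented manifold is the class of a surface bundle over $B$.
\end{thmVI}

Section 2 fixes the notation, shows that the hypotheses are needed, and recalls the displacement identity. Section 3 contains the main argument. The displacement identity is used there to define sums of unboundedly many homology classes, and these sums reduce a question on the product to the same question on its factors. Section 4 treats Waldhausen categories, monoidal categories and the uniform bounds, in that order. The geometric applications are in Section 5.

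\section{Preliminaries}

\subsection{Notations}

Index sets are arbitrary and categories are small. Geometric realizations are taken in compactly generated spaces. For a simplicial set $Y$, the symbol $C_*(Y)$ denotes the unnormalized integral chain complex. For a simplicial map $f : Y \to Z$ we put
\[ \Cone(f)_j = C_j(Z) \oplus C_{j-1}(Y), \qquad \partial(z,y) = (\partial z + f_*y, -\partial y). \]
This complex is acyclic if and only if $f$ induces an isomorphism on integral homology.

From Section 4.2 on, spaces are regarded as objects of the $\infty$-category of spaces. An $E_n$-space is an $E_n$-algebra in this $\infty$-category; it need not be grouplike. Its group completion is $M^{\gp} = \Omega BM$.

\subsection{Unital simplicial sets}

\begin{defn}
A \emph{unital simplicial set} is a simplicial set $Y$ with a vertex $e$ and a simplicial map $Y \times Y \to Y$ such that $y \cdot e = y = e \cdot y$ for all simplices $y$. Here $e$ also denotes its degeneracies. A \emph{homomorphism} is a simplicial map which preserves $e$ and the multiplication.

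The \emph{radius} $\rad Y \in \IN \cup \{\infty\}$ is the least $d$ such that every vertex is joined to $e$ by a path of at most $d$ edges, each traversed in either direction.
\end{defn}

\begin{fact}\label{fact_basic} \mbox{}
\begin{enumerate}
\item If $\rad Y_i \leq d < \infty$ for all $i$, then $\prod_i Y_i$ is connected. Indeed, after inserting degenerate edges, all the paths have $2d$ edges with the same alternating directions.
\item If $Y$ is unital, then so is $\Sing|Y|$, and $Y \to \Sing|Y|$ is a homomorphism and a weak equivalence. If $Y$ is connected, then $\rad \Sing|Y| \leq 1$.
\item The realization of a connected unital simplicial set is an $H$-space, hence a simple space. A map between simple spaces which induces an isomorphism on integral homology is a weak equivalence \cite{Dr}.
\end{enumerate}
\end{fact}

\begin{example}\label{exp_sharp} \mbox{}
\begin{enumerate}
\item A multiplication is needed in Theorem I. For $Y = \Delta^1/\partial\Delta^1$, the image of $\pi_1(Y^{\IN}) \to \IZ^{\IN}$ consists of bounded sequences.
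\item A condition on the vertices is needed. Let $Y$ be the simplicial set of nondecreasing sequences in $\IN$ whose entries differ by at most $1$, with the multiplication given by the entrywise maximum. Then $|Y|$ is a half-line, but $Y^{\IN}$ is disconnected.
\item Theorem III fails for $E_1$-spaces. Let $M$ be the free monoid on $a,b$, whose group completion is the free group $F$. The element $((ab^{-1})^i)_i$ of $F^{\IN}$ is not a finite product of elements of $M^{\IN}$ and their inverses. So $(M^{\IN})^{\gp} \to F^{\IN}$ is not onto on $\pi_0$.
\end{enumerate}
\end{example}

\subsection{The displacement identity}

We recall the identity behind \cite[Lemma 2.1]{FRY}, since it is the model for Lemma~\ref{lem_order}. Let $H$ be a subgroup of a group $G$ and let $\varphi \in G$. Write $x^{(l)} = \varphi^l x \varphi^{-l}$, and suppose that the subgroups $H^{(0)}, \dots, H^{(N)}$ commute with one another. For $f = c_1 \cdots c_N$ with $c_l \in H$, put $f_l = c_1 \cdots c_l$ and $a = \prod_{l=1}^N f_l^{(N-l)}$. Then
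\begin{equation}\label{eq_disp}
f \cdot a^{-1}\varphi a \varphi^{-1} = \prod_{l=1}^N c_l^{(N-l+1)}.
\end{equation}
If every $c_l$ is a commutator in $H$, the right-hand side is a single commutator. Hence $f$ is a product of two commutators, however large $N$ is.

Two features of \eqref{eq_disp} will be used. Steps taken in independent copies count as one step. Moreover, the intermediate stages $f_1, \dots, f_{N-1}$ occur twice, in positions which differ by a shift, and cancel.

\section{Homology of infinite products}

\begin{setting}\label{set_family}
Suppose $f_i : Y_i \to Z_i$ $(i \in I)$ are homomorphisms of unital simplicial sets such that
\begin{itemize}
\item[(i)] the radii of all $Y_i$ and $Z_i$ have a common finite bound, and
\item[(ii)] each $f_i$ induces an isomorphism on integral homology.
\end{itemize}
\end{setting}

\begin{thm}\label{thm_homology}
In Setting~{\rm \ref{set_family}}, the map $\prod_i f_i$ induces an isomorphism on integral homology.
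\end{thm}

The proof occupies Sections 3.1--3.3. It allows each factor to be repeated, and for this we use the following notation.

An \emph{$I$-set} is a set $S$ with a map $p : S \to I$. Its fibers are denoted by $S_i$. We call $S$ \emph{fiberwise finite} if each $S_i$ is finite; the cardinalities need not be bounded. Put
\[ Y^S = \prod_{s \in S} Y_{p(s)}, \qquad Z^S = \prod_{s \in S} Z_{p(s)}, \qquad R(S) = \Cone(f^S : Y^S \to Z^S). \]
By Fact~\ref{fact_basic}\,(1), $Y^S$ and $Z^S$ are connected. A map $u : S' \to S$ over $I$ induces $u^* : Y^S \to Y^{S'}$ by $(u^*y)_{s'} = y_{u(s')}$. It acts in the same way on $Z^S$, and hence on $R(S)$. When $u$ is an inclusion we write $u^*c = c|_{S'}$.

We have to show that $R(I)$ is acyclic. We argue by induction on the degree, for all families at once. Connectedness gives $H_0(R(I)) = 0$. For every $I$-set $S$, the family $(f_{p(s)})_{s \in S}$ again satisfies Setting~\ref{set_family}. So in the inductive step we may assume the following.

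\begin{settingplus}
Suppose $k \geq 1$ and $H_j(R(S)) = 0$ for all $j < k$ and all $I$-sets $S$. Put $A(S) = H_k(R(S))$.
\end{settingplus}

Our task is to deduce that $A(I) = 0$. Settings~\ref{set_family} and \ref{set_family}$^+$ are in force throughout Sections 3.1--3.3.

\subsection{Ordered products}

For $S' \subset S$, let $\iota_{S'} : A(S') \to A(S)$ be induced by filling the missing coordinates with the unit. The use of the K\"unneth formula in the lowest degree, as in the next lemma, is familiar from Mather's acyclicity theorem \cite{Ma}.

\begin{lem}\label{lem_split}
If $S = S' \sqcup S''$ and $\alpha \in A(S)$, then $\alpha = \iota_{S'}(\alpha|_{S'}) + \iota_{S''}(\alpha|_{S''})$.
\end{lem}

\begin{proof}
Factor $f^S$ as
\[ Y^{S'} \times Y^{S''} \xrightarrow{\ g'\ } Z^{S'} \times Y^{S''} \xrightarrow{\ g''\ } Z^{S'} \times Z^{S''}. \]
This gives an exact sequence
\[ H_k(\Cone(g')) \longrightarrow A(S) \longrightarrow H_k(\Cone(g'')). \]
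By the Eilenberg--Zilber theorem, $\Cone(g')$ and $\Cone(g'')$ are quasi-isomorphic to $R(S') \otimes C_*(Y^{S''})$ and $C_*(Z^{S'}) \otimes R(S'')$. The complexes $R(S')$ and $R(S'')$ have no homology below degree $k$, and $Y^{S''}$ and $Z^{S'}$ are connected. By the K\"unneth formula, insertion of the unit gives isomorphisms
\[ A(S') \cong H_k(\Cone(g')), \qquad A(S'') \cong H_k(\Cone(g'')). \]
Under them the first map of the exact sequence is $\iota_{S'}$, and $\iota_{S''}$ is a section of the second. Thus $\alpha = \iota_{S'}\beta' + \iota_{S''}\beta''$ for some $\beta'$ and $\beta''$.

The restriction of $\iota_{S'}\beta'$ to $S'$ is $\beta'$. Its restriction to $S''$ is zero, since this map factors through the acyclic complex $R(\emptyset)$. The same holds with $S'$ and $S''$ exchanged. Hence $\beta' = \alpha|_{S'}$ and $\beta'' = \alpha|_{S''}$.
\end{proof}

An \emph{ordering} $\omega$ of a fiberwise finite $I$-set $S$ is a linear order on each fiber. It defines a simplicial map $Y^S \to Y^I$ whose $i$-th coordinate is
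\[ (\cdots((y_{s_1} \cdot y_{s_2}) \cdot y_{s_3}) \cdots) \cdot y_{s_m}, \qquad \text{where } S_i = \{ s_1 < \cdots < s_m \}. \]
The empty product is $e$. The same formula defines a map $Z^S \to Z^I$. These two maps commute with $f^S$ and $f^I$, so they induce a homomorphism
\[ \mu_\omega : A(S) \longrightarrow A(I). \]
Inserting units does not change the product above. Therefore $\mu_\omega \circ \iota_{S'} = \mu_{\omega|S'}$, and Lemma~\ref{lem_split} yields
\begin{equation}\label{eq_add}
\mu_\omega(\alpha) = \mu_{\omega|S'}(\alpha|_{S'}) + \mu_{\omega|S''}(\alpha|_{S''}) \qquad (S = S' \sqcup S'').
\end{equation}

\subsection{Independence of the ordering}

By \eqref{eq_add}, two orderings give the same homomorphism if they agree on a subset and on its complement. A bounded number of such changes does not suffice to pass between arbitrary orderings, because the fibers can be arbitrarily large. Here we use the idea of Section 2.3.

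\begin{lem}\label{lem_order}
For a fiberwise finite $I$-set $S$, the homomorphism $\mu_\omega$ does not depend on $\omega$.
\end{lem}

\begin{proof}
Let $\omega$ and $\omega'$ be orderings of $S$, and let $\alpha \in A(S)$.

(1) For each $i$ choose $N_i \geq 1$ and linear orders $\omega_{i,0}, \dots, \omega_{i,N_i}$ on $S_i$ as follows. The first is given by $\omega$ and the last by $\omega'$. Two consecutive ones are either equal or differ by the exchange of two adjacent elements. For $1 \leq l \leq N_i$, let $P_{i,l} \subset S_i$ consist of one of the two exchanged elements, or be empty if there is no exchange. Then $\omega_{i,l-1}$ and $\omega_{i,l}$ agree on $P_{i,l}$ and on its complement.

(2) We place all the stages side by side. Put
\[ \widetilde S = \{ (s,l) \mid i \in I,\ s \in S_i,\ 1 \leq l \leq N_i \}. \]
This is a fiberwise finite $I$-set. Let $\widetilde\alpha \in A(\widetilde S)$ be the pullback of $\alpha$ under the projection $\widetilde S \to S$.

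We define two orderings $\omega^-$ and $\omega^+$ of $\widetilde S$. In both of them the blocks $S_i \times \{l\}$ follow one another in the order of $l$. The $l$-th block is ordered by $\omega_{i,l-1}$ in $\omega^-$, and by $\omega_{i,l}$ in $\omega^+$. The two orderings agree on $\bigcup_{i,l} P_{i,l} \times \{l\}$ and on its complement. Hence \eqref{eq_add} gives
\[ \mu_{\omega^-}(\widetilde\alpha) = \mu_{\omega^+}(\widetilde\alpha). \]

(3) We cancel the intermediate stages. Let $T \subset \widetilde S$ be obtained by deleting the last block of each fiber, and put $\beta = \mu_{\omega^+|T}(\widetilde\alpha|_T)$. The last blocks, ordered by $\omega^+$, form a copy of $(S,\omega')$. So \eqref{eq_add} gives
\[ \mu_{\omega^+}(\widetilde\alpha) = \beta + \mu_{\omega'}(\alpha). \]
The first blocks, ordered by $\omega^-$, form a copy of $(S,\omega)$. The shift $(s,l) \mapsto (s,l+1)$ is a bijection from $T$ onto their complement. It carries $\omega^+$ to $\omega^-$ and commutes with the projections to $S$. Therefore
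\[ \mu_{\omega^-}(\widetilde\alpha) = \mu_\omega(\alpha) + \beta. \]
Together with (2), these two equalities give $\mu_\omega(\alpha) = \mu_{\omega'}(\alpha)$.
\end{proof}

We write $\mu_S : A(S) \to A(I)$ for this homomorphism. It has the following properties.
\begin{itemize}
\item[(a)] $\mu_I$ is the identity.
\item[(b)] $\mu_{S'} \circ u^* = \mu_S$ for every bijection $u : S' \to S$ over $I$.
\item[(c)] $\mu_S(\alpha) = \mu_{S'}(\alpha|_{S'}) + \mu_{S''}(\alpha|_{S''})$ whenever $S = S' \sqcup S''$.
\end{itemize}

\subsection{Passage from the factors to the product}

The group $R_j(S)$ has a basis consisting of the $j$-simplices of $Z^S$ and the $(j-1)$-simplices of $Y^S$. We call these the \emph{$j$-cells} of the first and of the second \emph{kind}. The next lemma is an instance of the method of acyclic models \cite{EM}.

\begin{lem}\label{lem_theta}
There are homomorphisms $\theta : R_k(S) \to A(S)$, commuting with all the maps $u^*$, which send every cycle to its homology class.
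\end{lem}

\begin{proof}
Let $U$ be the $I$-set whose fiber over $i$ is the set of $j$-simplices of $Z_i$. The product $Z^U$ has a tautological $j$-simplex $t$, whose coordinate at $z \in U$ is $z$. Every $j$-cell of the first kind in $R(S)$ equals $u^*t$ for a unique map $u : S \to U$ over $I$. For $j \geq 1$ the $(j-1)$-simplices of the $Y_i$ give, in the same way, a tautological $j$-cell of the second kind.

We construct homomorphisms $h : R_j(S) \to R_{j+1}(S)$ for $j < k$ which commute with all $u^*$ and satisfy $\partial h + h\partial = \id$ on $R_j(S)$. Put $h = 0$ in negative degrees, and suppose that $h$ is defined below degree $j$. For each tautological $j$-cell $t$, the chain $t - h\partial t \in R_j(U)$ is a cycle. By Setting~\ref{set_family}$^+$ it is the boundary of a chain $b_t$. Put $h(u^*t) = u^*b_t$. This defines $h$ in degree $j$ with the required properties.

For $c \in R_k(S)$ we have $\partial h \partial c = \partial c$, so $c - h\partial c$ is a cycle. Let $\theta(c)$ be its class.
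\end{proof}

Now consider the product of chain complexes
\[ D_* = \prod_{i \in I} \Cone(f_i)_*. \]
It is acyclic by Setting~\ref{set_family}\,(ii). For a fiberwise finite $I$-set $S$, define a chain map
\[ \tr_S : R(S) \longrightarrow D, \qquad \tr_S(c)_i = \sum_{s \in S_i} c|_{\{s\}}. \]

\begin{lem}\label{lem_Phi}
There is a homomorphism $\Phi : D_k \to A(I)$ such that
\begin{enumerate}
\item $\Phi \circ \tr_S = \mu_S \circ \theta$ on $R_k(S)$ for every fiberwise finite $I$-set $S$, and
\item $\Phi \circ \partial = 0$ on $D_{k+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $D_j$ is the direct sum of $\prod_i C_j(Z_i)$ and $\prod_i C_{j-1}(Y_i)$. Each of these two summands is the group of differences of its submonoid of families with nonnegative coefficients.

Such a family $x$ is a choice of a finite multiset of simplices for each $i$. Hence $x = \tr_S(c)$ for a fiberwise finite $I$-set $S$ and a single cell $c$ of the corresponding kind. The pair $(S,c)$ is unique up to a bijection over $I$.

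(1) For $j = k$ put $\Phi(x) = \mu_S\theta(c)$. This is well defined by (b) and the naturality of $\theta$. Suppose that $x'$ and $x''$ lie in the same submonoid and correspond to $(S',c')$ and $(S'',c'')$. Then $x' + x''$ corresponds to the cell $c$ over $S' \sqcup S''$ which restricts to $c'$ and $c''$. By (c) and the naturality of $\theta$ we obtain $\Phi(x'+x'') = \Phi(x') + \Phi(x'')$. Thus $\Phi$ extends to a homomorphism on each summand, and so on $D_k$. The equality in (1) holds on cells by definition, and hence on all of $R_k(S)$.

(2) The group $D_{k+1}$ is generated by the elements $\tr_S(c)$ with $c \in R_{k+1}(S)$. For these,
\[ \Phi(\partial \tr_S c) = \Phi(\tr_S \partial c) = \mu_S\theta(\partial c) = 0, \]
since $\theta$ sends the cycle $\partial c$ to its homology class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_homology}]
Let $z \in R_k(I)$ be a cycle. Since $D$ is acyclic, $\tr_I(z)$ is a boundary. By (a) and Lemmas~\ref{lem_theta} and \ref{lem_Phi},
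\[ [z] = \mu_I\theta(z) = \Phi(\tr_I z) = 0. \]
Thus $A(I) = 0$, and the induction is complete.
\end{proof}

\subsection{Homotopy groups}

\begin{thm}\label{thm_homotopy}
Suppose $Y_i$ $(i \in I)$ are unital simplicial sets whose radii have a common finite bound. Then $|\prod_i Y_i| \to \prod_i |Y_i|$ is a weak equivalence.
\end{thm}

\begin{proof}
By Fact~\ref{fact_basic}\,(2), the maps $Y_i \to \Sing|Y_i|$ satisfy Setting~\ref{set_family}. By Theorem~\ref{thm_homology}, the map
\[ \prod_i Y_i \longrightarrow \prod_i \Sing|Y_i| = \Sing \prod_i |Y_i| \]
induces an isomorphism on homology. Its source and target are connected and unital. By Fact~\ref{fact_basic}\,(3) it is a weak equivalence.
\end{proof}

\section{$K$-theory of infinite products}

\subsection{Waldhausen category case}

A Waldhausen category is a category with cofibrations and weak equivalences in the sense of \cite[Sections 1.1, 1.2]{Wa}, with a chosen zero object $*$. A product of such categories is given the coordinatewise structure. Let $Y(\cC)$ be the diagonal of the nerve of $wS_\bullet\cC$, so that
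\[ Y(\cC)_p = N_p(wS_p\cC), \qquad K_k(\cC) = \pi_{k+1}|Y(\cC)| \quad (k \geq 0). \]
The construction $Y$ is functorial for exact functors. It preserves all products up to isomorphism, since the conditions defining $wS_p\cC$ are checked coordinatewise.

\begin{lem}\label{lem_Wald}
The simplicial set $Y(\cC)$ is unital and has a single vertex.
\end{lem}

\begin{proof}
The category $wS_0\cC$ has one object, which gives the only vertex. Choose a coproduct $A \vee B$ for each pair of objects. Make the choice so that $A \vee * = A = * \vee A$, with the identity of $A$ as structure map. The resulting functor $\vee : \cC \times \cC \to \cC$ is exact, as in \cite[Section 1.3]{Wa}. By the universal property, its restrictions to $\cC \times \{*\}$ and $\{*\} \times \cC$ are the identity on morphisms as well as on objects. Hence it induces a multiplication
\[ Y(\cC) \times Y(\cC) = Y(\cC \times \cC) \longrightarrow Y(\cC) \]
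with a strict unit.
\end{proof}

\begin{thm}\label{thm_Wald}
For any Waldhausen categories $\cC_i$ $(i \in I)$, the map $K(\prod_i \cC_i) \to \prod_i K(\cC_i)$ is an equivalence.
\end{thm}

\begin{proof}
Both spectra are connective. By Lemma~\ref{lem_Wald} and Theorem~\ref{thm_homotopy}, for all $k \geq 0$ we have
\[ K_k\Big(\prod_i \cC_i\Big) = \pi_{k+1}\Big|\prod_i Y(\cC_i)\Big| \cong \prod_i \pi_{k+1}|Y(\cC_i)| = \prod_i K_k(\cC_i). \qedhere \]
\end{proof}

\subsection{Monoidal category case}

We first put Theorem~\ref{thm_homotopy} in a homotopy invariant form.

\begin{prop}\label{prop_real}
Suppose $X_{i,\bullet}$ $(i \in I)$ are simplicial objects in $E_1$-spaces and each $X_{i,0}$ is connected. Then $|\prod_i X_{i,\bullet}| \to \prod_i |X_{i,\bullet}|$ is an equivalence.
\end{prop}

\begin{proof}
The model category of simplicial monoids presents the $\infty$-category of $E_1$-spaces, and diagrams in this $\infty$-category can be represented by strict diagrams \cite[Theorem 4.1.8.4, Proposition 1.3.4.25]{Lu}. So we may represent $X_{i,\bullet}$ by a bisimplicial monoid $W_i$. After applying $\Sing|\cdot|$ levelwise, the simplicial set $W_{i,p}$ representing $X_{i,p}$ is a Kan complex for each $p$. Then $\prod_i W_{i,p}$ represents $\prod_i X_{i,p}$.

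Let $Y_i$ be the diagonal of $W_i$. It is a simplicial monoid which represents $|X_{i,\bullet}|$, and $\prod_i Y_i$ represents $|\prod_i X_{i,\bullet}|$. The vertices of $Y_i$ are those of the connected Kan complex $W_{i,0}$. Each of them is joined to the unit by an edge of $W_{i,0}$. A degeneracy in the variable $p$ turns this edge into an edge of $Y_i$ with the same ends. Thus $\rad Y_i \leq 1$, and Theorem~\ref{thm_homotopy} applies.
\end{proof}

\begin{cor}\label{cor_Wald}
Connective $K$-theory preserves all products of Waldhausen $\infty$-categories in the sense of {\rm \cite{Ba}}.
\end{cor}

\begin{proof}
The $K$-theory space of $\cC$ is $\Omega|(S_\bullet\cC)^\simeq|$, where $(\cdot)^\simeq$ denotes the maximal subgroupoid. The coproduct makes $(S_\bullet\cC)^\simeq$ a simplicial $E_\infty$-space, which is contractible in degree $0$. The functors $(S_p(\cdot))^\simeq$ preserve products. Now apply Proposition~\ref{prop_real}.
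\end{proof}

\begin{thm}\label{thm_gp}
Suppose $\cC_i$ $(i \in I)$ are $E_2$-monoidal $\infty$-categories, for example $E_2$-spaces, braided monoidal categories or symmetric monoidal categories. Then
\[ \Big|\prod_i \cC_i\Big|^{\gp} \longrightarrow \prod_i |\cC_i|^{\gp} \]
is an equivalence.
\end{thm}

\begin{proof}
For an $E_2$-monoidal $\infty$-category $\cC$, put $N_q\cC = \mathrm{Fun}([q],\cC)^\simeq$. This is a simplicial $E_2$-space whose realization is $|\cC|$.

By the additivity theorem \cite[Theorem 5.1.2.2]{Lu}, an $E_2$-space is an $E_1$-algebra in $E_1$-spaces. Hence the bar construction $(p,q) \mapsto (N_q\cC)^p$ is a bisimplicial $E_1$-space. Let $X_\bullet(\cC)$ be its diagonal. Then $X_0(\cC)$ is a point and $|X_\bullet(\cC)| \simeq B|\cC|$. Moreover, each functor $X_p$ preserves products. Proposition~\ref{prop_real} therefore gives
\[ B\Big|\prod_i \cC_i\Big| \simeq \prod_i B|\cC_i|. \]
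The assertion follows by taking loop spaces.
\end{proof}

For a symmetric monoidal category $\cC$, Segal's $K$-theory spectrum is connective and has underlying space $|\cC|^{\gp}$ \cite{Se}. Thus Theorem III follows.

\subsection{Uniform bounds}

Let $\sd$ be the barycentric subdivision functor and $\Ex$ its right adjoint. Recall that $Y \to \Ex^\infty Y$ is a weak equivalence to a Kan complex \cite[Section III.4]{GJ}. For $N' \geq N$, let $\lambda : \sd^{N'} \to \sd^N$ be the transformation adjoint to the structure map $\Ex^N \to \Ex^{N'}$. It is induced by last vertex maps. Since the spaces below are simple, we identify their homotopy groups with sets of free homotopy classes.

\begin{thm}\label{thm_bounded}
Let $k \geq 1$.
\begin{enumerate}
\item There is $N = N(k)$ such that, for every unital simplicial set $Y$ with one vertex, every element of $\pi_k|Y|$ is represented by a simplicial map $\sd^N \partial\Delta^{k+1} \to Y$.
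\item For each $N$ there is $N' = N'(k,N) \geq N$ with the following property. If $Y$ is as in {\rm (1)} and $g : \sd^N \partial\Delta^{k+1} \to Y$ is null-homotopic after realization, then $g \circ \lambda$ extends over $\sd^{N'}\Delta^{k+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose not. Then for each $L \in \IN$ there are $Y_L$ and $\alpha_L \in \pi_k|Y_L|$ such that $\alpha_L$ has no representative defined on $\sd^L\partial\Delta^{k+1}$. By Theorem~\ref{thm_homotopy}, the family $(\alpha_L)$ comes from $\pi_k|Y|$, where $Y = \prod_L Y_L$. This class is represented by a map $\partial\Delta^{k+1} \to \Ex^\infty Y$, which factors through $\Ex^N Y$ for some $N$. Its adjoint, followed by the projection to $Y_N$, represents $\alpha_N$. This is a contradiction.

(2) Suppose not. For each $L \geq N$ choose a null-homotopic map $g_L$ to some $Y_L$ for which the conclusion fails with $N' = L$. By Theorem~\ref{thm_homotopy}, the map $g = (g_L)$ to $Y = \prod_L Y_L$ is null-homotopic. Its adjoint $\partial\Delta^{k+1} \to \Ex^N Y$ therefore extends to a map $\Delta^{k+1} \to \Ex^{N'}Y$ for some $N' \geq N$. Taking the adjoint and projecting to $Y_{N'}$ contradicts the choice of $g_{N'}$.
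\end{proof}

Theorem IV follows from part (1) and Lemma~\ref{lem_Wald}, with $\Sigma^{k+1} = \sd^{N(k+1)}\partial\Delta^{k+2}$. Part (2) shows that the relations also have bounded shape.

\section{Realization of homology classes over a single manifold}

\subsection{Simultaneous realization}

\begin{setting}\label{set_bordism}
Suppose $M_i$ $(i \in I)$ are $E_2$-spaces, and let $G_i$ be the identity component of $M_i^{\gp}$. For $x \in \pi_0 M_i$, let $M_{i,x}$ be the corresponding component. Let $\gamma : M_{i,x} \to G_i$ be the canonical map to $M_i^{\gp}$ followed by translation by $x^{-1}$. Let $\Omega_*$ denote either oriented or unoriented bordism.
\end{setting}

\begin{prop}\label{prop_simul}
In Setting~{\rm \ref{set_bordism}}, let $k \geq 1$ and $\xi \in \Omega_k(\prod_i G_i)$. Then there are a closed connected $k$-manifold $B$, elements $x_i \in \pi_0M_i$ and maps $b_i : B \to M_{i,x_i}$ such that $(\gamma b_i)_i : B \to \prod_i G_i$ represents $\xi$.
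\end{prop}

\begin{proof}
Put $M = \prod_i M_i$ and $\pi = \pi_0M$. By Theorem~\ref{thm_gp}, the space $\prod_i G_i$ is the identity component of $M^{\gp}$.

Since $M$ is homotopy commutative, the group completion theorem \cite{MS} gives $H_*(M)[\pi^{-1}] \cong H_*(M^{\gp})$. Localization is exact. By the universal coefficient theorem and the Atiyah--Hirzebruch spectral sequence, we obtain
\[ \Omega_*(M)[\pi^{-1}] \cong \Omega_*(M^{\gp}). \]
Hence $x \cdot \xi$ is the image of some $\eta \in \Omega_k(M)$, for some $x \in \pi$.

We may discard the parts of $\eta$ which do not lie over the component of $x$ in $M^{\gp}$. The remaining finitely many components of $M$ all become equal to the component of $x$ after multiplication by one further element of $\pi$. So we may assume that $\eta$ lies in the single component $x = (x_i)_i$ of $M$. A bordism class of positive degree in a connected space is represented by a connected manifold. This gives $B$ and the maps $b_i$.
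\end{proof}

\subsection{Covering space case}

For a spectrum $E$, let $\varepsilon_* : H_k(\Omega^\infty E) \to H_k(E)$ be induced by the counit $\Sigma^\infty_+\Omega^\infty E \to E$. We use the following results.

\begin{fact}\label{fact_cover} \mbox{}
\begin{enumerate}
\item (\cite{Se, KP}) The free $E_\infty$-space $M(X) = \bigsqcup_{m \geq 0} (X^m)_{h\Sigma_m}$ has group completion $\Omega^\infty\Sigma^\infty_+X$. A map $b : B \to M(X)$ from a closed manifold classifies a finite covering $\widetilde B \to B$ together with a map $g : \widetilde B \to X$. The associated stable map $\Sigma^\infty_+B \to \Sigma^\infty_+X$ is the transfer followed by $g$.
\item (\cite{BG, Go, La}; see also \cite{HK}) For $k \geq 2$ the dual Brown--Gitler spectrum $T = T(k)$ is a $0$-connected finite $2$-torsion spectrum. It carries a class $\tau \in H_k(T;\IF_2)$ with the following properties.
\begin{itemize}
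\item[(i)] For a finite complex $X$, every element of $H_k(X;\IF_2)$ has the form $v_*\tau$ for a map of spectra $v : T \to \Sigma^\infty_+X$.
\item[(ii)] The map $\varepsilon_* : H_k(\Omega^\infty T;\IF_2) \to H_k(T;\IF_2)$ is onto.
\end{itemize}
\end{enumerate}
\end{fact}

Suppose that $B$ in (1) is connected and of dimension $k \geq 1$. The translation in the definition of $\gamma$ changes the associated stable map by a map which factors through the sphere spectrum. This has no effect on $H_k$. Hence
\begin{equation}\label{eq_transfer}
\varepsilon_*(\gamma b)_*[B] = g_*[\widetilde B].
\end{equation}
The coefficients are $\IF_2$, or $\IZ$ when $B$ is oriented. Let $\pi_q^s$ denote the $q$-th stable homotopy group of spheres.

\begin{thm}\label{thm_cover}
For $k \geq 2$, the assertions of Theorem V hold with $c_k = \prod_{q=1}^{k-1} |\pi_q^s|$.
\end{thm}

\begin{proof}
Every homology class comes from a finite simplicial complex. So in each case it suffices to treat one family $(X_i,\alpha_i)_{i \in I}$ which contains every pair of a finite simplicial complex and a class of degree $k$, up to isomorphism. We apply Setting~\ref{set_bordism} with $M_i = M(X_i)$.

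(1) Consider the Atiyah--Hirzebruch spectral sequence converging to $\pi_*(\Sigma^\infty_+X_i)$. The differentials leaving $H_k(X_i;\IZ)$ take values in subquotients of the groups $H_{k-q-1}(X_i;\pi_q^s)$ with $1 \leq q \leq k-1$. Hence $c_k\alpha_i$ is the stable Hurewicz image of an element of $\pi_k(G_i)$.

These elements together give a map $S^k \to \prod_i G_i$. Apply Proposition~\ref{prop_simul} to its oriented bordism class. We obtain one oriented manifold $B$ and maps $b_i$ with $\varepsilon_*(\gamma b_i)_*[B] = c_k\alpha_i$ for all $i$. The assertion follows from \eqref{eq_transfer}.

(2) By Fact~\ref{fact_cover}\,(2), choose $v_i : T \to \Sigma^\infty_+X_i$ with $(v_i)_*\tau = \alpha_i$, and choose $\eta \in H_k(\Omega^\infty T;\IF_2)$ with $\varepsilon_*\eta = \tau$. By Thom's theorem \cite{Th}, $\eta$ is represented by a closed manifold.

The space $\Omega^\infty T$ is connected, so the maps $\Omega^\infty v_i$ carry this manifold to an unoriented bordism class of $\prod_i G_i$. Proposition~\ref{prop_simul} gives one manifold $B'$ and maps $b_i$ with
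\[ \varepsilon_*(\gamma b_i)_*[B'] = \varepsilon_*(\Omega^\infty v_i)_*\eta = (v_i)_*\tau = \alpha_i. \]
Again the assertion follows from \eqref{eq_transfer}.
\end{proof}

\subsection{Surface bundle case}

Let $\Gamma_{g,1}$ be the mapping class group of the compact oriented surface of genus $g$ with one boundary component, and let $\Gamma_\infty = \operatorname{colim}_g \Gamma_{g,1}$. A bundle with this fiber and with trivialized boundary, over a closed oriented $k$-manifold, determines a class in $H_k(\Gamma_\infty;\IZ)$.

The space $M = \bigsqcup_g B\Gamma_{g,1}$ is an $E_2$-space \cite{Mi}. Let $G$ be the identity component of $M^{\gp}$. The group completion theorem gives $H_*(G) \cong H_*(\Gamma_\infty)$, and under this isomorphism the maps $\gamma$ induce the stabilization maps. These homology groups are finitely generated, by Harer's stability theorem \cite{Ha} and the corresponding fact for each $\Gamma_{g,1}$.

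\begin{thm}\label{thm_surface}
Let $k \geq 1$, and let $V \subset H_k(\Gamma_\infty;\IZ)$ be the subgroup of classes represented by closed oriented manifolds. There is a closed connected oriented $k$-manifold $B$ such that every $v \in V$ is the class of a surface bundle over $B$.
\end{thm}

\begin{proof}
(1) By the Milnor--Moore theorem \cite{MM}, the algebra $H_*(G;\mathbb Q)$ is generated by spherical classes. Hence there are finitely many maps $P_a \to G$, with each $P_a$ a $k$-dimensional product of spheres, whose classes $w_a$ generate a subgroup of finite index in $V$. Choose representatives $v_1, \dots, v_t$ for the cosets of this subgroup, and maps $Q_j \to G$ from closed oriented manifolds which represent them. Put
\[ B_0 = \bigsqcup_a P_a \ \sqcup\ \bigsqcup_j Q_j. \]

(2) Write a given $v \in V$ as $v_j + \sum_a m_a w_a$. Define a map $B_0 \to G$ as follows. On $P_a$ use a self-map of degree $m_a$ followed by the chosen map. On $Q_j$ use the chosen map, and on the other manifolds $Q_{j'}$ use a constant map. The resulting map represents $v$.

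(3) Together these maps define an oriented bordism class of $\prod_{v \in V} G$. By Proposition~\ref{prop_simul} there are one manifold $B$ and maps $b_v : B \to B\Gamma_{g(v),1}$ with $(\gamma b_v)_*[B] = v$ for all $v \in V$. These maps classify the required bundles.
\end{proof}

\begin{remark}
The arguments of Sections 4.3 and 5 give no explicit values for $N(k)$ and $N'(k,N)$, and no description of the base manifolds. They also do not control the number of sheets of the coverings or the genus of the fibers. Negative $K$-groups are not considered in this paper.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} C. Barwick, {\it On the algebraic $K$-theory of higher categories}, J. Topol. {\bf 9} (2016), 245--347.

\bibitem{BG} E. H. Brown and S. Gitler, {\it A spectrum whose cohomology is a certain cyclic module over the Steenrod algebra}, Topology {\bf 12} (1973), 283--295.

\bibitem{BIP} D. Burago, S. Ivanov and L. Polterovich, {\it Conjugation-invariant norms on groups of geometric origin}, Adv. Stud. Pure Math. {\bf 52} (2008), 221--250.

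\bibitem{Ca} G. Carlsson, {\it On the algebraic $K$-theory of infinite product categories}, $K$-Theory {\bf 9} (1995), 305--322.

\bibitem{CP} G. Carlsson and E. K. Pedersen, {\it Controlled algebra and the Novikov conjectures for $K$- and $L$-theory}, Topology {\bf 34} (1995), 731--758.

\bibitem{DV} R. K. Dennis and L. N. Vaserstein, {\it Commutators in linear groups}, $K$-Theory {\bf 2} (1989), 761--767.

\bibitem{Dr} E. Dror, {\it A generalization of the Whitehead theorem}, Lecture Notes in Math. {\bf 249}, Springer, 1971, 13--22.

\bibitem{Ef} A. I. Efimov, {\it $K$-theory and localizing invariants of large categories}, arXiv:2405.12169.

\bibitem{EM} S. Eilenberg and S. Mac Lane, {\it Acyclic models}, Amer. J. Math. {\bf 75} (1953), 189--199.

\bibitem{FRY} K. Fukui, T. Rybicki and T. Yagasaki, {\it The uniform perfectness of diffeomorphism groups of open manifolds}, arXiv:1905.07664.

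\bibitem{Ga} A. A. Gaifullin, {\it Universal realisators for homology classes}, Geom. Topol. {\bf 17} (2013), 1745--1772.

\bibitem{Go} P. G. Goerss, {\it A direct construction for the duals of Brown--Gitler spectra}, Indiana Univ. Math. J. {\bf 34} (1985), 733--751.

\bibitem{GJ} P. G. Goerss and J. F. Jardine, {\it Simplicial homotopy theory}, Progress in Math. {\bf 174}, Birkh\"auser, 1999.

\bibitem{Ha} J. L. Harer, {\it Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. {\bf 121} (1985), 215--249.

\bibitem{HK} D. J. Hunter and N. J. Kuhn, {\it Characterizations of spectra with $\mathcal U$-injective cohomology which satisfy the Brown--Gitler property}, Trans. Amer. Math. Soc. {\bf 352} (2000), 1171--1190.

\bibitem{KP} D. S. Kahn and S. B. Priddy, {\it Applications of the transfer to stable homotopy theory}, Bull. Amer. Math. Soc. {\bf 78} (1972), 981--987.

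\bibitem{KW1} D. Kasprowski and C. Winges, {\it Shortening binary complexes and commutativity of $K$-theory with infinite products}, Trans. Amer. Math. Soc. Ser. B {\bf 7} (2020), 1--23.

\bibitem{KW2} D. Kasprowski and C. Winges, {\it Algebraic $K$-theory of stable $\infty$-categories via binary complexes}, J. Topol. {\bf 12} (2019), 442--462.

\bibitem{La} J. Lannes, {\it Sur le $n$-dual du $n$-\`eme spectre de Brown--Gitler}, Math. Z. {\bf 199} (1988), 29--42.

\bibitem{Lu} J. Lurie, {\it Higher algebra}, version of September 2017.

\bibitem{Ma} J. N. Mather, {\it The vanishing of the homology of certain groups of homeomorphisms}, Topology {\bf 10} (1971), 297--298.

\bibitem{MS} D. McDuff and G. Segal, {\it Homology fibrations and the ``group-completion'' theorem}, Invent. Math. {\bf 31} (1976), 279--284.

\bibitem{Mi} E. Y. Miller, {\it The homology of the mapping class group}, J. Differential Geom. {\bf 24} (1986), 1--14.

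\bibitem{MM} J. W. Milnor and J. C. Moore, {\it On the structure of Hopf algebras}, Ann. of Math. {\bf 81} (1965), 211--264.

\bibitem{Se} G. Segal, {\it Categories and cohomology theories}, Topology {\bf 13} (1974), 293--312.

\bibitem{Th} R. Thom, {\it Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. {\bf 28} (1954), 17--86.

\bibitem{Ts} T. Tsuboi, {\it On the uniform perfectness of diffeomorphism groups}, Adv. Stud. Pure Math. {\bf 52} (2008), 505--524.

\bibitem{Wa} F. Waldhausen, {\it Algebraic $K$-theory of spaces}, Lecture Notes in Math. {\bf 1126}, Springer, 1985, 318--419.

\end{thebibliography}

\end{document}
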